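\documentclass[11pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{\textbf{Multidimensional Divide-and-Conquer\\and the Complexity of Dominance Sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\setlength{\parskip}{.1in}\setlength{\parindent}{0in}

\noindent Given $n$ weighted points in $\mathbb{R}^d$, the all-points ECDF problem asks for the total weight dominated by each point. Multidimensional Divide-and-Conquer (MDC) solves it with $O(n\lg^{d-1}n)$ additions. We give three answers to the question of how much better an algorithm can do.

First, every semigroup algorithm, and even every monotone circuit of any depth, needs
$$\Omega\left(n\,(\lg n/\lg\lg n)^{d-2}\right)$$
operations on random points. The best exponent previously available was $\lfloor d/2\rfloor-1$. So in these models each extra dimension costs a logarithmic factor, and the exponent of MDC is within one of optimal.

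Second, for idempotent weights and $d\geq 4$, random points can be handled with $O(n(\lg n/\lg\lg n)^{d-1})$ operations. Both bounds extend to growing $d$. With $\rho=(\lg n)/d$, they determine the cost on random points to be $n\cdot\Theta(\rho/\lg\rho)^d$ whenever $\lg\lg n\leq d\leq c\lg n$, for a constant $c>0$.

Third, if every intermediate result is a sum over a box, then $\Omega(n\lg^{d-1}n)$ operations are needed even when subtraction is allowed. In this class MDC is optimal up to a constant factor.
\end{abstract}

\section{Introduction}\label{sect:intro}

This paper compares Multidimensional Divide-and-Conquer (MDC) with the best possible algorithm for the all-points Empirical Cumulative Distribution Function (ECDF) problem. Write $p\leq q$ if $p_i\leq q_i$ for all $i$. Given a set $P$ of $n$ points in $\mathbb{R}^d$ with weights $x_p$, the problem is to compute all the \emph{dominance sums}
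\begin{equation}\label{eq:ecdf}
y_q=\sum_{p\in P,\ p\leq q}x_p,\qquad q\in P.
\end{equation}
Bentley \cite{Ben} described the MDC solution, and Monier \cite{Mon} found that its cost for fixed $d$ is asymptotic to
$$\frac{1}{(d-1)!}\,n\lg^{d-1}n\qquad(\lg\equiv\log_2).$$
Cheung, Flajolet, Golin and Lee \cite{CFGL} then solved the MDC recurrence exactly, including all of its periodic terms. The cost of the algorithm is therefore completely known. We ask how much of that cost is forced by the problem. Our bounds are stated in terms of
$$\rho:=\frac{\lg n}{d}.$$

\par\noindent\underline{(A) Semigroup Algorithms and Monotone Circuits:}\\
The standard setting for lower bounds in range searching is the semigroup model \cite{Yao,Cha90}. The algorithm may do any computation on the coordinates for free, and pays only for adding weights. Chazelle \cite{Cha90} proved tight bounds for dominance queries that arrive \emph{after} a data structure has been built. These bounds do not apply to (\ref{eq:ecdf}), where all queries are known in advance and the algorithm has time to store every answer.

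For $n$ \emph{boxes} known in advance, Chazelle \cite{Cha97} proved a lower bound of $\Omega(n(\lg n/\lg\lg n)^{d-1})$. His argument uses boxes that have very small pairwise intersections. It carries over to dominance when a box in $\mathbb{R}^{k}$ is written as an orthant in $\mathbb{R}^{2k}$, and this gives
$$\Omega\left(n(\lg n/\lg\lg n)^{\lfloor d/2\rfloor-1}\right)$$
for (\ref{eq:ecdf}). Berman et al.\ \cite{BBGRWY} studied the same question in the language of Steiner transitive-closure spanners, and proved $\Omega(n\lg^{\lceil (d-1)/k\rceil}n)$ when all paths have length at most $k$, for $k\geq3$. Neither result rules out an algorithm that pays one logarithm for every \emph{two} dimensions.

Our main result, Theorem \ref{thm:main}, rules this out. There is an absolute constant $C$ such that, for $d\geq 3$ and $\rho$ large, almost every point set requires
\begin{equation}\label{eq:main}
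n\left(\frac{\rho}{C\lg\rho}\right)^{d-2}
\end{equation}
operations. There is no restriction on depth, and the bound also holds for monotone Boolean circuits. For fixed $d$ it is $\Omega(n(\lg n/\lg\lg n)^{d-2})$, so a factor $\lg n\,(\lg\lg n)^{d-2}$ still separates it from MDC. We do not close that gap. When $d\to\infty$ and $d=o(\lg n)$, the lower bound and the cost of MDC both have the form $n\rho^{(1\pm o(1))d}$.

\par\noindent\underline{(B) Idempotent Weights:}\\
The term $\lg\rho$ in (\ref{eq:main}) reflects a real saving. Suppose that $x+x=x$, as for maximum or Boolean OR. For $d\geq4$, we show in Theorem \ref{thm:upper} that almost every point set can be handled with
\begin{equation}\label{eq:upper}
n\left(\frac{C\rho}{\lg\rho}\right)^{d-1}
\end{equation}
operations. For fixed $d$ this is below the MDC bound by a factor $(\lg\lg n)^{d-1}$. For $d\geq\lg\lg n$, the bounds (\ref{eq:main}) and (\ref{eq:upper}) agree up to the value of $C$.

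\par\noindent\underline{(C) Algorithms that Subtract:}\\
For general algorithms with subtraction, the best lower bound we know of for fixed $d$ is Chazelle's $\Omega(n\lg\lg n)$, for circuits with bounded coefficients \cite{Cha97}. MDC has a further property, which it shares with range trees and sweep algorithms: each value it computes is the total weight in some box. In Theorem \ref{thm:box} we show that any linear circuit with this property, over any field and with any coefficients, has size $\Omega(n\lg^{d-1}n)$. This matches MDC.

\medskip

All three results concern operations on general weights. For unit weights a word RAM can pack many counters into one word, and Chan and P\u{a}tra\c{s}cu \cite{CP} obtained time $O(n\lg^{d-2+1/d}n)$ in this way.

The three proofs start from the same picture. There are about $\lg^{d-1}n$ shapes of dyadic boxes with volume near $1/n$, and each shape creates about $n$ small tasks. The question is how many tasks one operation can serve. For (A) we place each gate at a point in space. Only $O(d\lg n)$ bits of this position matter, and being unusually close to one input point uses up about $d\lg\rho$ of them. So a gate can be tailored to only a few input points, even though they are all known in advance. For (B) we let many tasks share the vertices of a Cartesian product. For (C) we show that each operation serves $O(1)$ tasks on average.

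\section{Background}\label{sect:back}

Throughout, $P\subset[0,1)^d$ and no two points of $P$ agree in any coordinate. A \emph{random} $P$ consists of $n$ independent uniform points. A \emph{box} is a product of intervals, and $[p,q]=\{z:p\leq z\leq q\}$. The letters $C$ and $\rho_0$ denote sufficiently large absolute constants.

\subsection{Models of Computation}\label{subsect:models}

A \emph{circuit} is a straight-line program. It starts from the inputs $x_p$, and each \emph{gate} combines two earlier values. Its \emph{size} is the number of gates. It \emph{solves $P$} if every $y_q$ is among its values, for all choices of the weights. The circuit may depend on $P$ in any way.

In a \emph{semigroup circuit} the weights lie in a commutative semigroup and the gates add. As in \cite{Yao,Cha90}, lower bounds assume that the semigroup is \emph{faithful}: two sums of variables that agree for all weights must involve the same set of variables. Examples are $(\mathbb{N},+)$ and $(\mathbb{R},\max)$.

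In a \emph{monotone circuit} the weights are Boolean, the sum in (\ref{eq:ecdf}) is OR, and the gates are AND and OR. If a circuit over a faithful semigroup solves $P$, then replacing each addition by OR gives a monotone circuit of the same size that solves $P$. It is therefore enough to prove lower bounds for monotone circuits.

When describing algorithms we write $0$ for an empty sum. An addition with such an operand is simply omitted.

\subsection{Cells and Shapes}\label{subsect:cells}

\begin{Definition}
A \emph{shape} is a vector $a$ of $d$ nonnegative integers. Its \emph{order} is $|a|=a_1+\cdots+a_d$. A \emph{cell} of shape $a$, and of order $|a|$, is a box
$$\prod_{i=1}^d\left[k_i2^{-a_i},(k_i+1)2^{-a_i}\right)\subseteq[0,1)^d$$
with integer $k_i$. Replacing $2$ by an integer $B$ defines \emph{$B$-adic cells}.
\end{Definition}

The $2^{|a|}$ cells of shape $a$ partition the cube. The number of shapes of order $m$ is
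$$N_d(m):=\binom{m+d-1}{d-1},$$
which is nondecreasing in $m$ and in $d$. The inequality $\binom{u}{v}\leq(eu/v)^v$ gives
\begin{equation}\label{eq:N}
N_d(m)\leq(9x)^{d-1}\qquad\mbox{whenever $x\geq1$ and $m\leq xd$.}
\end{equation}

For $p,z\in[0,1)^d$, let $\lambda_i(p,z)$ be the number of leading binary digits shared by $p_i$ and $z_i$, which is infinite if $p_i=z_i$. Then $p$ and $z$ lie in a common cell of shape $a$ if and only if $a\leq\lambda(p,z)$.

\subsection{Useful Known Facts}\label{subsect:facts}

We need the cost of MDC uniformly in $d$. Bounds of the following form go back to Monier \cite{Mon}; see also \cite{BHM}. Appendix \ref{app:mdc} contains a proof.

\begin{Lemma}\label{lem:mdc}
Over any commutative semigroup, MDC solves $P$ with at most $2nN_d(\lceil\lg n\rceil)$ additions. Every value it computes is the total weight of the points of $P$ in some box.
\end{Lemma}

The next lemma is a standard property of Halton's sequence \cite{Hal}. It is proved in Appendix \ref{app:halton}.

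\begin{Lemma}\label{lem:halton}
For each $d$ there is a constant $A$ with the following property. For every $n$ there is an $n$-point set that meets every open box in $(0,1)^d$ of volume at least $A/n$.
\end{Lemma}

We also use the bounded differences inequality \cite{McD}.

\begin{Lemma}\label{lem:mcd}
Let $F$ be a function of $n$ independent random variables that changes by at most $c$ when one variable is changed. Then, for $u>0$,
$$\Pr[F\leq\mathbb{E}F-u]\leq\exp\left(-2u^2/(nc^2)\right).$$
\end{Lemma}

\section{Semigroup Algorithms and Monotone Circuits}\label{sect:lower}

\subsection{From Circuits to Networks}\label{subsect:networks}

We first replace a circuit by a geometric object.

\begin{Definition}
A \emph{network} for $P$ is a directed graph whose vertices are placed at points of $[0,1)^d$, with several vertices allowed at the same place. For all $p\leq q$ in $P$, it must contain a path from a vertex placed at $p$ to a vertex placed at $q$, all of whose vertices are placed in $[p,q]$.
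\end{Definition}

The placement in the next proof is the one Berman et al.\ \cite{BBGRWY} use for Steiner vertices. The way the path is chosen is due to Karchmer and Wigderson \cite{KW}.

\begin{Lemma}\label{lem:network}
If a monotone circuit of size $s$ solves $P$, then $P$ has a network with at most $2s$ edges.
\end{Lemma}

\begin{proof}
Identify a Boolean input with the set of points whose weight is $1$. For an input or gate $g$, let
$$S(g)=\{p\in P: g(\{p\})=1\}.$$
Discard $g$ if $S(g)$ is empty. Otherwise place $g$ at the coordinatewise maximum of $S(g)$. The edges are the remaining wires of the circuit. The input $x_p$ is placed at $p$. The output $y_q$ has $S(y_q)=\{p:p\leq q\}$, so it is placed at $q$.

Fix $p\leq q$ and let $Z=\{p'\in P:p'\not\leq q\}$. Call $g$ \emph{active} if $g(\{p\})=1$ and $g(Z)=0$. The output $y_q$ is active. An active AND or OR gate has an active operand. The only active input is $x_p$. Hence there is a path of active vertices from $x_p$ to $y_q$.

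If $g$ is active then $p\in S(g)$. Also $S(g)\cap Z=\emptyset$, because $g$ is monotone and $g(Z)=0$. So every point of $S(g)$ is at most $q$, and $g$ is placed in $[p,q]$.
\end{proof}

\subsection{Two Properties of Random Points}\label{subsect:random}

For the rest of this section $d\geq3$ and $\rho\geq\rho_0$. Set
$$\ell=\lfloor\lg n\rfloor,\qquad m=\ell-d,\qquad t=\lceil4d\lg\rho\rceil,\qquad M=\ell+t,\qquad w=\lceil4dM/t\rceil.$$
Since $\lg n=\rho d$ and $\rho$ is large,
\begin{equation}\label{eq:params}
m\geq\frac{\rho d}{2},\qquad t+2d\leq5d\lg\rho,\qquad M\leq2\rho d,\qquad w\leq\frac{3\rho d}{\lg\rho}.
\end{equation}

Bisecting a cell in every coordinate gives $2^d$ subcells. The \emph{bottom} subcell is the product of the lower halves, and the \emph{top} subcell is the product of the upper halves. Call a cell \emph{full} if each of these two subcells contains a point of $P$. The full cells of order $m$ are the tasks mentioned in the introduction.

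\begin{Lemma}\label{lem:full}
With probability at least $1-1/(2n)$, a random $P$ has at least $2^mN_d(m)/8$ full cells of order $m$.
\end{Lemma}

\begin{proof}
Let $F$ be the number of such cells. Each subcell has volume $2^{-\ell}\geq1/n$, so it is empty with probability at most $1/e$. A cell is therefore full with probability at least $1-2/e>1/4$, and $\mathbb{E}F\geq2^mN_d(m)/4$.

Moving one point changes the number of full cells of any given shape by at most one. So it changes $F$ by at most $N_d(m)$. Since $2^m\geq n2^{-d-1}$, Lemma \ref{lem:mcd} gives
$$\Pr\left[F\leq\frac{2^mN_d(m)}{8}\right]\leq\exp\left(-\frac{4^m}{32n}\right)\leq\exp\left(-n2^{-2d-7}\right)\leq e^{-\sqrt n}\leq\frac1{2n}.$$
\end{proof}

Say that $p$ is \emph{near} $z$ if they lie in a common cell of order $M$, that is, if $|\lambda(p,z)|\geq M$. The points near $z$ form a dyadic version of the hyperbolic regions used by Chazelle \cite{Cha90}. The next lemma holds for all $z$ at once. This is what allows the algorithm to choose its gates after seeing $P$.

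\begin{Lemma}\label{lem:near}
With probability at least $1-1/(2n)$, a random $P$ has fewer than $w$ points near $z$, simultaneously for every $z\in[0,1)^d$.
\end{Lemma}

\begin{proof}
Fix $z$. It lies in $N_d(M)$ cells of order $M$. So a random point is near $z$ with some probability $\pi\leq N_d(M)2^{-M}$. By (\ref{eq:N}) and (\ref{eq:params}),
$$n\pi\leq2^{1-t}(18\rho)^{d-1}\leq2^{-t}\rho^{2d}\leq2^{-t/2}.$$
The probability that at least $w$ points are near $z$ is thus at most
$$\binom nw\pi^w\leq(n\pi)^w\leq2^{-tw/2}\leq2^{-2dM}.$$
Which points are near $z$ depends only on the first $M$ digits of each coordinate of $z$. There are $2^{dM}$ choices for these digits, so the total failure probability is at most $2^{-dM}\leq1/(2n)$.
\end{proof}

\subsection{Counting the Edges}\label{subsect:edges}

\begin{Lemma}\label{lem:edges}
If $P$ satisfies the conclusions of Lemmas \ref{lem:full} and \ref{lem:near}, then every network for $P$ has at least
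$$\frac{n}{480\,d\,2^d}\left(\frac{\rho}{10\lg\rho}\right)^{d-2}$$
edges.
\end{Lemma}

\begin{proof}
Let $Q$ be a full cell of order $m$, and let $a$ be its shape. Choose $p\in P$ in its bottom subcell and $q\in P$ in its top subcell. Then $p\leq q$ and $\lambda(p,q)=a$. The network has a path from $p$ to $q$ inside $[p,q]\subseteq Q$. Below we identify a vertex with its place.

The point $p$ is near the first vertex of this path, which is $p$ itself. It is not near the last vertex, because $|\lambda(p,q)|=m<M$. So the path has an edge $(u,v)$ such that
$$\mbox{$p$ is near $u$, but $p$ is not near $v$.}$$
Charge $Q$ to this edge.

Now fix an edge $(u,v)$. We count the cells $Q$ charged to it.
\begin{enumerate}
\item The point $p$ is near $u$. By Lemma \ref{lem:near} there are fewer than $w$ choices for $p$.
\item Given $p$, let $b=\lambda(p,v)$. Since $p$ is not near $v$, we have $|b|<M$. Since $p$ and $v$ both lie in $Q$, we have $a\leq b$. Hence $b-a$ is a shape whose order is the known number $|b|-m<t+d$. This leaves at most $N_d(t+d)$ choices for $a$.
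\item The point $p$ and the shape $a$ determine $Q$.
\end{enumerate}
Each edge is therefore charged at most $wN_d(t+d)$ times. By Lemma \ref{lem:full}, the number of edges is at least
$$\frac{2^m}{8w}\cdot\frac{N_d(m)}{N_d(t+d)}
=\frac{2^m}{8w}\prod_{j=1}^{d-1}\frac{m+j}{t+d+j}
\geq\frac{2^m}{8w}\left(\frac{m}{t+2d}\right)^{d-1}.$$
By (\ref{eq:params}) and $2^m\geq n2^{-d-1}$, this is at least
$$\frac{n}{2^{d+4}}\cdot\frac{\lg\rho}{3\rho d}\cdot\left(\frac{\rho}{10\lg\rho}\right)^{d-1},$$
which is the stated bound.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $d\geq3$ and $\rho=(\lg n)/d\geq\rho_0$. With probability at least $1-1/n$, a random $P$ has the following property. Every monotone circuit that solves $P$, and every circuit over a faithful semigroup that solves $P$, has size at least
$$n\left(\frac{\rho}{C\lg\rho}\right)^{d-2}.$$
The same bound holds for the number of edges in any network for $P$. For fixed $d$ it is $\Omega(n(\lg n/\lg\lg n)^{d-2})$.
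\end{Theorem}

\begin{proof}
Combine Lemmas \ref{lem:network}--\ref{lem:edges}. For $d\geq3$ we have $960\,d\,2^d\leq(C/10)^{d-2}$ if $C$ is large enough.
\end{proof}

\begin{Corollary}\label{cor:growing}
If $d\to\infty$ and $d=o(\lg n)$, then the worst-case cost of the ECDF problem over any faithful semigroup is $n\rho^{(1\pm o(1))d}$, and MDC attains it.
\end{Corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:main}. By Lemma \ref{lem:mdc} and (\ref{eq:N}), MDC uses at most $2n(18\rho)^{d-1}$ additions.
\end{proof}

A \emph{Steiner transitive-closure spanner} of the poset $(P,\leq)$ is a directed graph on a superset of $P$ in which, for $p,q\in P$, the point $p$ reaches $q$ exactly when $p\leq q$. A \emph{Steiner $1$-spanner} of $P$ in the $\ell_1$ metric is a graph on a superset of $P$ in $\mathbb{R}^d$ whose shortest paths between points of $P$ have the same lengths as their $\ell_1$ distances.

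\begin{Corollary}\label{cor:spanners}
For fixed $d\geq3$ there are $n$-point sets in $\mathbb{R}^d$ for which both kinds of spanner need $\Omega(n(\lg n/\lg\lg n)^{d-2})$ edges, however long their paths are allowed to be.
\end{Corollary}

\begin{proof}
In a transitive-closure spanner, place each vertex at the coordinatewise maximum of the points of $P$ that reach it, and discard it if there are none. Each $q\in P$ is placed at $q$, and every vertex on a path from $p$ to $q$ is placed in $[p,q]$. So we obtain a network.

In a $1$-spanner, a shortest path between $p\leq q$ stays in $[p,q]$. Discarding vertices outside the cube and directing each edge both ways again gives a network.
\end{proof}

\section{Idempotent Weights}\label{sect:upper}

We now assume that $x+x=x$, so that a weight may be added to $y_q$ more than once. The idea is to route almost all weights through auxiliary point sets that are Cartesian products. The ECDF problem on a product is cheap, since it can be solved first along the rows and then along the columns.

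Let $d\geq4$ and $\rho\geq\rho_0$. Set
$$B=\lfloor\rho^{1/40}\rfloor,\qquad K=\lceil\log_Bn\rceil+3d,\qquad N=N_d(K).$$
Since $\rho$ is large, $B\geq\max(4,\rho^{1/50})$ and $K\leq60\rho d/\lg\rho$. By (\ref{eq:N}),
\begin{equation}\label{eq:K}
N\leq\left(\frac{540\rho}{\lg\rho}\right)^{d-1},\qquad
nB^{3d}\leq B^K\leq nB^{3d+1}\leq n\rho^{d/10}.
\end{equation}

\subsection{Deriving the Circuit}\label{subsect:circuit}

The auxiliary sets come from the usual method of sampling and then correcting.

\begin{Lemma}\label{lem:hit}
For $k\leq d$ and $j\leq K$, there is a set of at most $(\ln N+2)B^j$ points in $[0,1)^k$, no two agreeing in any coordinate, that meets every $B$-adic cell of order $j$.
\end{Lemma}

\begin{proof}
Choose $\lceil B^j\ln N\rceil$ random points. There are at most $NB^j$ cells, and each is missed with probability at most $1/N$. So some choice misses at most $B^j$ cells. Add one point in general position to each of them.
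\end{proof}

Split the coordinates into the first $d_1=\lceil d/2\rceil$ and the last $d_2=\lfloor d/2\rfloor$. Let $X_j$ and $Y_j$ be the sets from Lemma \ref{lem:hit} in dimensions $d_1$ and $d_2$. Define
$$H_j=X_j\times Y_{K-j},\qquad0\leq j\leq K.$$
For a shape $c$ of order $K$, put $j(c)=c_1+\cdots+c_{d_1}$. Then $H_{j(c)}$ meets every $B$-adic cell of shape $c$.

Given $p\in P$, take the $B$-adic cell of shape $c$ that contains $p$, and shift it up by one side length in every coordinate. If the result lies in the unit cube, choose a point $u(p,c)\in H_{j(c)}$ in it. Define $v(p,c)\in H_{j(c)}$ in the same way by shifting down. Whenever these points are defined,
\begin{equation}\label{eq:uv}
p_i<u(p,c)_i<p_i+2B^{-c_i},\qquad p_i-2B^{-c_i}<v(p,c)_i<p_i.
\end{equation}

Call a pair $p\leq q$ of distinct points \emph{far} if some shape $c$ of order $K$ satisfies $q_i-p_i\geq4B^{-c_i}$ for all $i$. Otherwise call it \emph{close}. The circuit has four steps.
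\begin{enumerate}
\item Give every point of every $H_j$ the weight $0$. For each $p\in P$ and each shape $c$ of order $K$, add $x_p$ to the weight of $u(p,c)$ in $H_{j(c)}$, if this point is defined.
\item Solve the ECDF problem on each $H_j$.
\item For each $q\in P$, start from $x_q$. For each shape $c$ of order $K$, add the answer computed at $v(q,c)$ in $H_{j(c)}$, if this point is defined.
\item For each close pair $p\leq q$, add $x_p$ to the result for $q$.
\end{enumerate}

\begin{Lemma}\label{lem:correct}
This circuit solves $P$ over any idempotent commutative semigroup.
\end{Lemma}

\begin{proof}
Suppose $x_p$ reaches the result for $q$ through steps 1--3. Then $p\leq u(p,c)\leq v(q,c')\leq q$ for some shapes $c,c'$. So only dominated points contribute.

Conversely, let $p\leq q$ be distinct. If the pair is close, step 4 adds $x_p$. If it is far, let $c$ be a shape that shows this. Both shifted cells lie in $[p,q]$, so $u(p,c)$ and $v(q,c)$ are defined. By (\ref{eq:uv}) we have $u(p,c)\leq v(q,c)$, so $x_p$ is added in step 3. Repetitions do not change the sum.
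\end{proof}

\subsection{Evaluation of the Cost}\label{subsect:cost}

\begin{Lemma}\label{lem:close}
With probability at least $1-B^{-d}$, a random $P$ has at most $nN$ close pairs.
\end{Lemma}

\begin{proof}
Let $p\leq q$ be close, and let $c^*_i$ be the least integer with $q_i-p_i\geq4B^{-c^*_i}$. Then $c^*_i\geq1$. Also $|c^*|>K$, since otherwise we could increase $c^*$ to a shape of order $K$ and the pair would be far. Choose a shape $c\leq c^*$ of order $K$. By the minimality of $c^*$,
$$0<q_i-p_i<4B^{1-c_i}\qquad\mbox{for all $i$.}$$
For a fixed $c$, two random points satisfy this with probability at most
$$(4B)^dB^{-K}\leq B^{2d-K}\leq B^{-d}/n.$$
So the expected number of close pairs is at most $nNB^{-d}$. Now apply Markov's inequality.
\end{proof}

\begin{Lemma}\label{lem:step2}
Step 2 can be done with at most $16\,d^3\,54^d\,n\,(\rho/\lg\rho)^{d-1}$ additions.
\end{Lemma}

\begin{proof}
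By (\ref{eq:K}) we have $\ln N+2\leq2d\lg\rho$. Hence, for large $\rho$,
$$|H_j|\leq(\ln N+2)^2B^K\leq4d^2(\lg\rho)^2\rho^{d/10}\,n\leq n^2.$$
To solve the problem on $H_j$, run MDC on each row $X_j\times\{y\}$ in the first $d_1$ coordinates. Then run it on each column $\{x\}\times Y_{K-j}$ in the last $d_2$ coordinates, using the answers for the rows as weights.

Both factors of $H_j$ have at most $n^2$ points, and $\lceil\lg n^2\rceil\leq6\rho d_1$. By Lemma \ref{lem:mdc} and (\ref{eq:N}), the cost for $H_j$ is at most $4|H_j|(54\rho)^{d_1-1}$. There are $K+1\leq\rho d$ values of $j$, so the total is at most
$$16\,d^3\,54^d\,n\,(\lg\rho)^2\rho^{\,d_1+d/10}.$$
For $d\geq4$ we have $d_1\leq d-1-d/5$. For large $\rho$ we have $\rho^{1/10}\geq(\lg\rho)^2$. Therefore
$$(\lg\rho)^2\rho^{\,d_1+d/10}\leq(\lg\rho)^2\rho^{\,d-1-d/10}\leq\rho^{d-1}(\lg\rho)^{2-2d}\leq(\rho/\lg\rho)^{d-1}.$$
\end{proof}

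\begin{Theorem}\label{thm:upper}
Let $d\geq4$ and $\rho=(\lg n)/d\geq\rho_0$. With probability at least $1-(\lg n)^{-1/50}$, a random $P$ can be solved over every idempotent commutative semigroup with at most
$$n\left(\frac{C\rho}{\lg\rho}\right)^{d-1}$$
additions. For fixed $d$ this is $O(n(\lg n/\lg\lg n)^{d-1})$.
\end{Theorem}

\begin{proof}
Steps 1 and 3 each cost at most $nN$. By Lemma \ref{lem:close} so does step 4, except with probability
$$B^{-d}\leq\rho^{-d/50}\leq(\rho d)^{-1/50}=(\lg n)^{-1/50}.$$
The bound now follows from (\ref{eq:K}) and Lemma \ref{lem:step2}.
\end{proof}

\begin{Corollary}\label{cor:tight}
Suppose $\lg\lg n\leq d\leq(\lg n)/\rho_0$. With probability $1-o(1)$, the smallest monotone circuit that solves a random $P$ has size
$$n\cdot\Theta\left(\frac{\rho}{\lg\rho}\right)^d.$$
The same holds over every faithful idempotent semigroup.
\end{Corollary}

\begin{proof}
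In this range $1\leq\rho/\lg\rho\leq\lg n\leq2^d$. So replacing the exponents in Theorems \ref{thm:main} and \ref{thm:upper} by $d$ changes only the constant $C$.
\end{proof}

\section{Algorithms that Subtract}\label{sect:box}

In this section $d\geq2$ is fixed and the weights lie in a field. A gate computes $\alpha g'+\beta g''$ from earlier values $g',g''$, where $\alpha,\beta$ are arbitrary constants.

\begin{Definition}
Such a circuit is a \emph{$\kappa$-box circuit} if each of its values, as a linear form in the weights, is a linear combination of at most $\kappa$ box sums $\sum_{p\in P\cap D}x_p$.
\end{Definition}

By Lemma \ref{lem:mdc}, MDC is a $1$-box circuit. The definition only asks for identities that hold on $P$. The boxes at a gate need not fit together as regions of space.

\subsection{Reduction to Empty Boxes}\label{subsect:empty}

Write $\mathbf{1}_D$ for the indicator function of $D$, and let $O_q=\{z\in[0,1)^d:z\leq q\}$.

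\begin{Lemma}\label{lem:empty}
Suppose a $\kappa$-box circuit of size $s$ solves $P$. Then there is a family $\mathcal{E}$ of at most $(6\kappa+1)^d(s+n)$ open boxes in $(0,1)^d$, all disjoint from $P$, with the following property. For every $q\in P$, the function $\mathbf{1}_{O_q}$ agrees almost everywhere with a linear combination of the functions $\mathbf{1}_D$, $D\in\mathcal{E}$.
\end{Lemma}

\begin{proof}
Write each value as $g=\sum_{p\in P}\phi_g(p)x_p$, where $\phi_g$ is a combination of at most $\kappa$ box indicators. For the input $x_p$ take the indicator of the single point $p$, which vanishes almost everywhere.

For each gate $g=\alpha g'+\beta g''$, consider the function $\phi_g-\alpha\phi_{g'}-\beta\phi_{g''}$. For each $q$, consider the function $\mathbf{1}_{O_q}-\phi_g$, where $g$ is the value that equals $y_q$. Each of these $s+n$ functions vanishes on $P$ and is a combination of at most $3\kappa$ box indicators.

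The hyperplanes bounding those boxes cut the cube into at most $(6\kappa+1)^d$ open boxes, on each of which the function is constant. Put into $\mathcal{E}$ the ones where the constant is nonzero. They contain no point of $P$. By induction along the circuit, every $\phi_g$ agrees almost everywhere with a combination of the $\mathbf{1}_D$, $D\in\mathcal{E}$. Hence so does every $\mathbf{1}_{O_q}$.
\end{proof}

\subsection{Counting the Empty Boxes}\label{subsect:count}

Let $P$ and $A$ be as in Lemma \ref{lem:halton}. For large $n$, set
$$m=\lfloor\lg(n/A)\rfloor-d.$$
We test $\mathcal{E}$ with one mixed difference in each cell of order $m$, in the spirit of Roth's method for discrepancy \cite{Roth}.

\begin{Lemma}\label{lem:count}
For this $P$, any family $\mathcal{E}$ with the properties in Lemma \ref{lem:empty} has at least $2^mN_d(m)/28^d$ members.
\end{Lemma}

\begin{proof}
Let $Q=\prod Q_i$ be a cell of order $m$ and shape $a$. The product of the open middle halves of the $Q_i$ has volume $2^{-m-d}\geq A/n$, so it contains a point $q\in P$.

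Choose $r_i^0$ uniformly in the first quarter of $Q_i$ and $r_i^1$ uniformly in the last quarter, all independently. For a function $\phi$, define
$$\Delta\phi=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\cdots+\varepsilon_d}\,\phi(r_1^{\varepsilon_1},\ldots,r_d^{\varepsilon_d}).$$
For a box $D=\prod D_i$ this factors:
$$\Delta\mathbf{1}_D=\prod_{i=1}^d\left(\mathbf{1}_{D_i}(r_i^0)-\mathbf{1}_{D_i}(r_i^1)\right).$$
In particular $\Delta\mathbf{1}_{O_q}=1$. So, with probability one, some $D\in\mathcal{E}$ has $\Delta\mathbf{1}_D\neq0$, and
\begin{equation}\label{eq:one}
1\leq\sum_{D\in\mathcal{E}}\Pr[\Delta\mathbf{1}_D\neq0].
\end{equation}

Fix $D\in\mathcal{E}$. If $\Delta\mathbf{1}_D\neq0$, then every $D_i$ contains exactly one of $r_i^0,r_i^1$. This forces $Q$ to contain a vertex of $D$, which happens for at most $2^d$ cells of each shape.

Let $\mu_i=-\lg(8|D_i|)$, where $|D_i|$ is the length of $D_i$. The interval $D_i$ contains one of $r_i^0,r_i^1$ with probability at most $8|D_i|2^{a_i}=2^{a_i-\mu_i}$. Hence
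$$\Pr[\Delta\mathbf{1}_D\neq0]\leq2^{-u},\qquad\mbox{where }u=\sum_{i=1}^d\max(\mu_i-a_i,0).$$
Since $D$ misses $P$, its volume is less than $A/n$. So $\sum\mu_i\geq\lg(n/A)-3d\geq m-2d$, and
$$\sum_{i=1}^d|a_i-\mu_i|=2u+m-\sum_{i=1}^d\mu_i\leq2u+2d.$$
It follows that $2^{-u}\leq2^d\prod_i2^{-|a_i-\mu_i|/2}$. For every real $\mu$ we have $\sum_{j\in\mathbb{Z}}2^{-|j-\mu|/2}\leq2/(1-2^{-1/2})<7$.

Now sum (\ref{eq:one}) over all $2^mN_d(m)$ cells of order $m$. Each $D$ contributes at most $2^d\cdot2^d\cdot7^d=28^d$ to the right side.
\end{proof}

\begin{Theorem}\label{thm:box}
Fix $d\geq2$ and $\kappa\geq1$. Over any field, the worst-case size of the smallest $\kappa$-box circuit for the ECDF problem on $n$ points in $\mathbb{R}^d$ is $\Theta(n\lg^{d-1}n)$.
\end{Theorem}

\begin{proof}
The upper bound is Lemma \ref{lem:mdc}. For the lower bound, Lemmas \ref{lem:empty} and \ref{lem:count} give
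$$s+n\geq\frac{2^mN_d(m)}{(28(6\kappa+1))^d}=\Omega(n\lg^{d-1}n).$$
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Exact analyses of MDC describe the cost of one algorithm. The results here show that almost all of this cost belongs to the ECDF problem itself. Every semigroup algorithm pays at least $d-2$ of the $d-1$ logarithms, up to powers of $\lg\lg n$. An algorithm that works only with box sums pays all of them, even if it subtracts. Idempotent weights allow a saving on random points, and once $d\geq\lg\lg n$ we know its size up to a factor $2^{O(d)}$.

The last logarithm remains open for general semigroup circuits in fixed dimension. It is lost in Lemma \ref{lem:near}, which allows one gate to be near about $\lg n/\lg\lg n$ input points. Deciding whether the exponent is $d-1$ requires knowing whether a whole circuit can be assembled from such gates. It is also open whether the saving in Theorem \ref{thm:upper} is possible for worst-case point sets, or for ordinary addition.

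\appendix

\section{Proof of Lemma \ref{lem:mdc}}\label{app:mdc}

A call of MDC is a triple $(P',D,k)$, where $D$ is a box and $P\cap D\subseteq P'\subseteq P$. For each $q\in P'$, it computes the total weight of the points $p\in P\cap D$ with $p_i\leq q_i$ for all $i\leq k$. The first call is $(P,[0,1)^d,d)$.

If $|P'|=1$, no addition is needed. If $k=1$, the answers are prefix sums. Otherwise, split $P'$ at the median of coordinate $k$ into a lower half $P'_1$ and an upper half $P'_2$. Split $D$ by the same hyperplane into $D_1$ and $D_2$. Make the three calls
$$(P'_1,D_1,k),\qquad(P'_2,D_2,k),\qquad(P',D_1,k-1).$$
The first call answers the points of $P'_1$. For a point of $P'_2$, add the answers of the other two calls. Every value produced is the answer to some call, so it is the total weight in a box.

Let $T_k(n)$ be the largest number of additions in a call with $|P'|=n$, and put $U_k(n)=T_k(n)+n$. Then $U_1(n)\leq2n$ and $U_k(1)=1$. For $n,k\geq2$,
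$$U_k(n)\leq U_k(\lfloor n/2\rfloor)+U_k(\lceil n/2\rceil)+U_{k-1}(n).$$
Since $N_k(h)=N_k(h-1)+N_{k-1}(h)$, induction on $h$ and $k$ gives $U_k(n)\leq2nN_k(h)$ for all $n\leq2^h$.

\section{Proof of Lemma \ref{lem:halton}}\label{app:halton}

Let $b_1,\ldots,b_d$ be the first $d$ primes. For $0\leq k<n$, the $i$th coordinate of the $k$th point is obtained by reflecting the base-$b_i$ digits of $k$ about the radix point.

This coordinate lies in a given $b_i$-adic interval of length $b_i^{-j}$ exactly when $k$ lies in one particular residue class modulo $b_i^j$. By the Chinese remainder theorem, a product of such intervals contains one of the $n$ points whenever its volume is at least $1/n$.

An open interval of length $x$ in $(0,1)$ contains a $b_i$-adic interval of length at least $x/(2b_i)$. So we may take $A=\prod_{i=1}^d2b_i$.

\end{document}
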